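\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\dt}[1]{{\sf #1}}
\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Nat}{\mathbb N}
\newcommand{\sig}{\sigma}
\newcommand{\Lm}{\Lambda}
\newcommand{\id}{{\sf id}}
\newcommand{\A}[1]{{\mc A}_{#1}}
\newcommand{\HH}{\mc H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
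\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\wdb}{w.db}
\DeclareMathOperator{\wdg}{w.dg}

\begin{document}
\title[Semilattice algebras and non-symmetric coefficients]{Hochschild cohomology of Banach semilattice algebras with non-symmetric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; Secondary 43A20, 16E10}

\begin{abstract}
Choi proved that the $\ell^1$-algebra of a semilattice has no Hochschild cohomology in positive degrees when the coefficients are symmetric. We attach a width to an arbitrary Banach bimodule, equal to zero exactly in the symmetric case, and prove that homology and cohomology vanish in all degrees above the width. This range is optimal. We also determine the degrees in which cohomology vanishes for all coefficients. If the semilattice has arbitrarily long chains there are none. Otherwise the bidimension of the algebra is even, and equals twice an invariant of the intervals of the semilattice.
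\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a \dt{semilattice}, that is, a commutative semigroup of idempotents, and let $\A{S}=\ell^1(S)$ be its convolution algebra. Duncan and Namioka \cite{DN} showed that $\A{S}$ is amenable only when $S$ is finite. In spite of this, $\HH^n(\A{S},M)=0$ for every $S$, every \emph{symmetric} Banach bimodule $M$ and every $n\geq1$. This is due to Dales and Duncan \cite{DD} for $n\leq 2$, to Gourdeau, Pourabbas and White \cite{GPW} for $n=3$, and to Choi \cite{Ch06} in general.

Later work enlarged the class of semigroups. Choi \cite{Ch10} extended the theorem to commutative Clifford semigroups, and proved that simplicial cohomology vanishes for Clifford semigroups of amenable groups. Choi, Gourdeau and White \cite{CGW} proved the latter for all bands. In these results the coefficient module is either symmetric or the dual of the algebra. For general coefficients, the closest earlier results known to us are the theorem of Duncan and Namioka and the characterisation in \cite{Ch07} of the semilattices with biflat algebra.

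Here we remove the hypothesis of symmetry. Every bimodule $M$ has a \dt{width} $w(M)\in\{0,1,\dots,\infty\}$, which measures how far its two actions differ along chains in $S$. Our first theorem is that
\[ \HH^n(\A{S},M)=0\qquad\text{for all } n>w(M). \]
The case $w(M)=0$ is the theorem of \cite{Ch06}, and we obtain a new proof of it. Our second theorem says when no hypothesis on $M$ is needed: for unital $S$, the group $\HH^n(\A{S},M)$ vanishes for all $M$ if and only if $S$ has finite height and $n>2d(S)$. The integer $d(S)$ is defined in terms of scalar cocycles on intervals of $S$. Thus even $\ell^1(\Nat,\max)$ has non-zero cohomology in every degree, and no semilattice algebra has odd bidimension. That the value $1$ does not occur already follows from Helemskii's global dimension theorem (see \cite{Sel07}).

The paper is arranged as follows. Section~\ref{s:background} fixes notation, and Section~\ref{s:state} states the results. Section~\ref{s:resolution} constructs a small bimodule resolution of $\A{S}$, from which the first theorem can be read off. Sections~\ref{s:infinite} and \ref{s:finite} treat infinite and finite height respectively. Section~\ref{s:examples} shows that our bounds are attained, and gives an extension to Clifford semigroups.

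Two of the ideas have precedents. Margolis, Saliola and Steinberg \cite{MSS} used order complexes to resolve the simple modules of finite left regular bands. For a finite semilattice the algebra is semisimple, so in our setting all the cohomology comes from the growth of norms. Also, the tensor square argument in Section~\ref{s:finite} is a uniform version of the lower bound in the additivity formula for weak bidimension, studied by Selivanov and by Lykova \cite{Sel96,Lyk}.

\section{Background and definitions}\label{s:background}

\subsection{Semilattices and flags}
We order a semilattice by
\[ x\leq y\iff xy=y . \]
This is the reverse of the usual convention, and it gives inclusion on $(2^X,\cup)$. The product is the least upper bound, and an identity $1$ is the least element. We identify $S$ with the standard basis of $\A{S}$. For $e\in S$, the formula $\varphi_e(x)=1$ if $x\leq e$, and $\varphi_e(x)=0$ otherwise, defines a character of $\A{S}$. The corresponding one-dimensional module is denoted by $\Cplx_e$.

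A \dt{flag} in a poset is a finite, possibly empty, sequence $\sig=(x_1<\dots<x_i)$. We put $\abs{\sig}=i$ and write $\sig_r$ for $\sig$ with $x_r$ deleted. The \dt{height} of the poset is $\sup_\sig\abs{\sig}-1$. The flags form a basis of the augmented simplicial chain complex of the poset, which we grade by $\abs{\sig}$. Its boundary operator is
\[ \partial[\sig]=\sum_{r=1}^{\abs{\sig}}(-1)^{r-1}[\sig_r]. \]
A sequence with a repeated entry is read as zero. With this convention order-preserving maps induce chain maps. If the poset has a greatest element $a$, then the \dt{cone}
\begin{equation}\label{eq:cone}
[\sig]\longmapsto(-1)^{\abs{\sig}}[\sig,a]
\end{equation}
is a contracting homotopy. We write $(e,f]$ for $\{x: e<x\leq f\}$.

\subsection{Homology of Banach modules}
Our references are \cite{Hel,Joh}. All modules are Banach modules, and modules over unital algebras are unit-linked. We write $X'$ for the dual of $X$, and $\mc L(X,Y)$ for the space of bounded linear maps. The symbols $\bigoplus$ and $\prod$ denote $\ell^1$- and $\ell^\infty$-sums. Resolutions are required to split as complexes of Banach spaces, and $\pd$ denotes projective dimension.

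Let $A$ be a unital Banach algebra and $B=A\ptp A^{\rm op}$. We use the following standard facts.
\begin{itemize}
\item[(H1)] The Hochschild groups $\HH^n(A,M)=\Ext^n_B(A,M)$ and $\HH_n(A,M)$ may be computed from any projective resolution of the $B$-module $A$. A short exact sequence of modules which splits as Banach spaces gives long exact sequences of $\Ext$ groups.
\item[(H2)] For left modules $X,Y$ we have $\Ext_A^n(X,Y)=\HH^n(A,\mc L(X,Y))$. For a right module $Y$ we have $\mc L(X,Y')=(X\ptp Y)'$ and $\Ext^n_A(X,Y')\cong\Ext^n_{A^{\rm op}}(Y,X')$.
\item[(H3)] Given a projective resolution $P_*\to X$, put $Z_0=X$ and $Z_n=\partial P_n$ for $n\geq1$. Then $\pd X\leq n$ if and only if $Z_n$ is projective, if and only if $\Ext^k_A(X,\cdot)=0$ for all $k>n$.
\item[(H4)] The tensor product of projective resolutions of a left module $X$ and a right module $Y$ is a projective resolution of the bimodule $X\ptp Y$. Hence $\pd_B (X\ptp Y)\leq\pd X+\pd Y$.
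\item[(H5)] If a cochain complex of Banach spaces is exact in degree $n$, then by the open mapping theorem the $n$-cocycles of norm at most $1$ have uniformly bounded primitives. Hence $\Ext_A^n(X,Y)=0$ implies $\Ext^n_A(X\ptp\ell^1(I),Y)=0$ for every set $I$.
\end{itemize}
If $(u_\alpha)_{\alpha\in I}$ is a bounded family of idempotents in $A$, then $\bigoplus_\alpha Au_\alpha$ is a retract of $A\ptp\ell^1(I)$, and so is projective.

The \dt{bidimension} $\db A$ is the supremum of those $n$ for which some $\HH^n(A,M)$ is non-zero. The \dt{global dimension} $\dg A$ is defined in the same way from $\Ext^n_A(X,Y)$. Restricting $M$ or $Y$ to dual modules gives the \dt{weak} dimensions $\wdb A$ and $\wdg A$. By (H2),
\begin{equation}\label{eq:dims}
\wdg A\leq\dg A\leq\db A,\qquad \wdg A\leq\wdb A\leq\db A.
\end{equation}

\section{Statement of main theorems and initial reductions}\label{s:state}
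Let $M$ be an $\A{S}$-bimodule. For $x\in S$ define operators on $M$ by
\[ p_xm=xm-xmx,\qquad q_xm=mx-xmx. \]
These operators are idempotent and commute with each other. For a flag $\sig$ put $p_\sig=\prod_{x\in\sig}p_x$ and $q_\sig=\prod_{x\in\sig}q_x$, where the empty product is the identity.

\begin{defn}
The \dt{width} of a non-zero bimodule $M$ is
\[ w(M)=\sup\{\abs{\sig}+\abs{\tau}: \sig,\tau\text{ are flags in $S$ and } p_\sig q_\tau M\neq0\}. \]
\end{defn}

Since $p_xm-q_xm=xm-mx$, the width is zero precisely when $M$ is symmetric. For another example, let $x\in(\Nat,\max)$ act on $\ell^2(\Nat)$ as the projection onto the coordinates $\geq x$. The operators whose matrices vanish at distance greater than $k$ from the diagonal then form a bimodule of width $k$.

\begin{thm}\label{t:width}
Let $S$ be a semilattice and $M$ a Banach $\A{S}$-bimodule. Then
\[ \HH^n(\A{S},M)=0\quad\text{and}\quad\HH_n(\A{S},M)=0\qquad\text{for all } n>w(M). \]
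For each $k\geq1$ there exist $S$ and $M$ with $w(M)=k$ and $\HH^k(\A{S},M)\neq0$.
\end{thm}

Adjoining a new identity to $S$ makes $M$ unit-linked. It does not change the Hochschild groups in positive degrees \cite[\S1]{Joh}, nor the width, since $p_1=q_1=0$. \emph{We therefore assume from now on that $S$ is unital.}

The second theorem uses an invariant of the ordered set $S$. A \dt{$k$-cochain} on $(e,f]$ is a scalar function on the flags with $k$ elements in $(e,f]$, extended by zero to other flags. Its coboundary $\delta u=u\circ\partial$ is computed inside $(e,f]$. By \eqref{eq:cone}, each cocycle of positive degree has a primitive. The invariant records whether many cocycles can be cobounded at once.

\begin{defn}
Let $S$ have finite height, and let $k\geq1$. We say that $S$ satisfies $(U_k)$ if there is a constant $C$ with the following property. Let $e\in S$, let $(f_\alpha)$ be a family of elements $\geq e$ (repetitions are allowed), and let $u_\alpha$ be a $k$-cocycle on $(e,f_\alpha]$. If $\sup_\sig\sum_\alpha\abs{u_\alpha(\sig)}\leq1$, then there are $(k-1)$-cochains $v_\alpha$ on $(e,f_\alpha]$ with
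\[ \delta v_\alpha=u_\alpha\qquad\text{and}\qquad\sup_\sig\sum_\alpha\abs{v_\alpha(\sig)}\leq C. \]
Let $d(S)$ be the largest $k$ for which $(U_k)$ fails, or $0$ if there is no such $k$.
\end{defn}

\begin{thm}\label{t:dimension}
Let $S$ be a unital semilattice of height $h$, and let $A=\A{S}$.
\begin{itemize}
\item[(i)] If $h=\infty$, then $\wdg A=\dg A=\wdb A=\db A=\infty$.
\item[(ii)] If $h<\infty$, then $\wdg A=\dg A=\wdb A=\db A=2d(S)$.
\item[(iii)] If $1\leq h<\infty$, then $d(S)\leq h-1$. Equality is attained for every such $h$.
\end{itemize}
\end{thm}

\begin{coroll}
For a unital semilattice $S$ and $n\geq1$, the following are equivalent:
\begin{itemize}
\item[(a)] $\HH^n(\A{S},M)=0$ for every bimodule $M$;
\item[(b)] $\HH^n(\A{S},M')=0$ for every bimodule $M$;
\item[(c)] $S$ has finite height and $n>2d(S)$.
\end{itemize}
\end{coroll}
\begin{proof}
By reduction of dimension \cite[\S1]{Joh}, conditions (a) and (b) pass from $n$ to all higher degrees. So they say that $\db\A{S}<n$ and $\wdb\A{S}<n$ respectively, and Theorem~\ref{t:dimension} applies.
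\end{proof}

\section{A bimodule resolution indexed by flags}\label{s:resolution}
Write $A=\A{S}$ and $B=A\ptp A=\ell^1(S\times S)$. The operators $p_x$ and $q_x$ are given by the idempotents $x\tp(1-x)$ and $(1-x)\tp x$ of $B$. If $x\leq y$, then $(1-x)(1-y)=1-x$. So for a non-empty flag $\sig=(x_1<\dots<x_i)$ we have
\begin{equation}\label{eq:psigma}
p_\sig=x_i\tp(1-x_1),\qquad q_\sig=(1-x_1)\tp x_i .
\end{equation}
In particular $\norm{p_\sig q_\tau}\leq4$ for all flags $\sig$ and $\tau$. It follows that the $B$-modules
\[ F_{i,j}=\bigoplus_{\abs{\sig}=i,\ \abs{\tau}=j}Bp_\sig q_\tau\,[\sig|\tau] \]
are projective. Deleting an element of a flag enlarges the ideal $Bp_\sig q_\tau$, so we may define bounded module maps by
\[ \partial'(\beta[\sig|\tau])=\beta[\partial\sig|\tau],\qquad
\partial''(\beta[\sig|\tau])=(-1)^{\abs{\sig}}\beta[\sig|\partial\tau]. \]
These make $F_{*,*}$ a double complex. Let $F_*$ be its total complex, with differential $\partial=\partial'+\partial''$. The product map $\mu:F_0=B\to A$ kills $p_x$ and $q_x$, so $\mu\partial=0$.

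\begin{propn}\label{p:resolution}
The complex $F_*\to A$ is a projective resolution of the bimodule $A$.
\end{propn}

\begin{proof}
We construct a bounded contracting homotopy in three steps. Define $\pi:B\to B$ by $\pi(a\tp b)=a\tp ab$ for $a,b\in S$. This is a contractive idempotent homomorphism onto the closed span of $\{a\tp b:a\leq b\}$. It satisfies
\[ \pi(p_x)=0,\qquad\pi(q_x)=q_x,\qquad\mu\pi=\mu. \]
Applying $\pi$ to coefficients therefore gives an idempotent chain map on $F_*$, which vanishes on $F_{i,j}$ for $i>0$. We denote this map by $\pi$ as well.

\medskip\noindent\emph{Step 1: the rows.}
First consider the row $j=0$, and omit $\tau$ from the notation. By \eqref{eq:psigma}, if $\sig=(x_1<\dots<x_i)$ is non-empty, then $Bp_\sig$ is the $\ell^1$-sum of the spaces $a\tp A(1-x_1)$ over $a\geq x_i$. Similarly $B$ is the $\ell^1$-sum of the spaces $a\tp A$ over $a\in S$. On these summands define
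\[ s\bigl(a\tp f\,[\sig]\bigr)=(-1)^{\abs{\sig}}\,a\tp f(1-a)\,[\sig,a]. \]
This is a linear map $F_{i,0}\to F_{i+1,0}$ of norm at most $2$.

If $\sig\neq\emptyset$, then $f(1-a)=f$. So every term of $(\partial's+s\partial')(a\tp f[\sig])$ has coefficient $\pm a\tp f$, and by \eqref{eq:cone} their sum is $a\tp f[\sig]$. If $\sig=\emptyset$, then $\partial's(a\tp f)=a\tp f(1-a)=(\id-\pi)(a\tp f)$. Thus
\begin{equation}\label{eq:row}
\partial's+s\partial'=\id-\pi .
\end{equation}
The row $F_{*,j}$ is the $\ell^1$-sum, over flags $\tau$ with $j$ elements, of the subcomplexes $q_\tau F_{*,0}$. On the summand indexed by $\tau$ we use the map $q_\tau s$, and we keep the name $s$ for the resulting bounded map $F_{i,j}\to F_{i+1,j}$. Multiplication by $q_\tau$ commutes with $\partial'$ and $\pi$, so \eqref{eq:row} holds in every row.

\medskip\noindent\emph{Step 2: the kernel of $\pi$.}
Since $\pi s=0$, the subcomplex $\Ker\pi$ is invariant under $s$. On it we have
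\[ \partial s+s\partial=\id+\nu,\qquad\text{where }\nu=\partial''s+s\partial''. \]
This identity shows that $\nu$ commutes with $\partial$. Also $\nu$ sends $F_{i,j}$ into $F_{i+1,j-1}$, so $\nu^{n+1}=0$ in total degree $n$. Hence $s(\id+\nu)^{-1}$ is a bounded contracting homotopy for $\Ker\pi$.

\medskip\noindent\emph{Step 3: the image of $\pi$.}
This subcomplex lies in the column $F_{0,*}$. It is the $\ell^1$-sum, over $b\in S$ and flags $\tau$, of the spaces of elements $f\tp b\,[\emptyset|\tau]$ in which $f\tp b\in Bq_\tau$ and $f$ is supported on $\{a:a\leq b\}$. The mirror image of $s$, namely
\[ s'\bigl(f\tp b\,[\emptyset|\tau]\bigr)=(-1)^{\abs{\tau}}f(1-b)\tp b\,[\emptyset|\tau,b], \]
preserves this support condition. As in Step~1, $\partial s'+s'\partial=\id$ in positive degrees, while in degree zero
\[ \partial s'(f\tp b)=f\tp b-fb\tp b. \]
Define $\iota:A\to B$ by $\iota(b)=b\tp b$ for $b\in S$. The support condition makes $fb$ a scalar multiple of $b$, so $fb\tp b=\iota\mu(f\tp b)$.

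\medskip
Now put $t=s(\id+\nu)^{-1}(\id-\pi)+s'\pi$. Then $\partial t+t\partial=\id$ in positive degrees, $\partial t=\id-\iota\mu$ in degree zero, and $\mu\iota=\id$.
\end{proof}

By (H1), the groups $\HH^*(A,M)$ are the cohomology of the complex
\begin{equation}\label{eq:small}
\mc K^n(M)=\prod_{\abs{\sig}+\abs{\tau}=n}p_\sig q_\tau M,\qquad
(\delta c)(\sig|\tau)=p_\sig q_\tau\, c\bigl(\partial[\sig|\tau]\bigr).
\end{equation}
Likewise $\HH_*(A,M)$ is the homology of a complex whose terms are the corresponding $\ell^1$-sums.

\begin{proof}[Proof of the vanishing statement in Theorem~\ref{t:width}]
Both complexes are zero in degrees above $w(M)$.
\end{proof}

\begin{rem}
The contraction $t$ commutes with the maps induced by unital homomorphisms of semilattices, and its norm is bounded in terms of the degree alone. The usual recursive formulas then give comparison maps between $F_*$ and the bar resolution, and homotopies, with the same two properties. Taking $M=A$ recovers the natural splitting of \cite[Theorem~6.1]{Ch06}.
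\end{rem}

\begin{coroll}\label{c:height}
If $S$ has finite height $h\geq2$, then $\db\A{S}\leq2h-2$.
\end{coroll}
\begin{proof}
The semilattice $S$ has a greatest element $z$. Suppose that $p_\sig q_\tau\neq0$. Neither flag contains $1$, so each has at most $h$ elements. If both are non-empty, then neither contains $z$, by \eqref{eq:psigma} and the identity $z(1-x)=0$. In that case each has at most $h-1$ elements. So every bimodule has width at most $\max(h,2h-2)=2h-2$.
\end{proof}

\section{Semilattices of infinite height}\label{s:infinite}
In this section $S$ has infinite height and $n\geq2$ is fixed. We construct a non-trivial class of degree $n$. Its coefficient module is normed so that any primitive yields measures of bounded mass, and Ramsey's theorem will show that these measures cannot exist.

For each $m\geq1$ choose a flag $t_0<\dots<t_m$ in $S$, and write $\varphi_k=\varphi_{t_k}$. For $0\leq l<k\leq m$, let $V_j(l,k]$ be the span of the flags with $j$ elements in the integer interval $(l,k]$. Let $Y_m$ be the finite-dimensional space of functions $y$, defined on such pairs $(k,l)$, which satisfy
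\[ y(k,l)\in\partial V_n(l,k]\subseteq V_{n-1}(l,k]. \]
We give $Y_m$ the norm
\[ \norm{y}=\sum_\omega\max_{k,l}\abs{y(k,l)_\omega}, \]
where the subscript denotes the coefficient of the flag $\omega$. It is a contractive bimodule under
\[ (xyx')(k,l)=\varphi_k(x)\,y(k,l)\,\varphi_l(x'). \]
Put $Y=\prod_mY_m$.

\begin{propn}\label{p:ramsey}
$\HH^n(A,Y)\neq0$.
\end{propn}

\begin{proof}
For a given $m$, let $\rho(x)$ be the least $k$ with $x\leq t_k$, or $m+1$ if there is none. The map $\rho$ preserves order, and $\rho(t_k)=k$. At the coordinate $(k,l)$, the operator $q_x$ is zero, while $p_x$ is the identity if $l<\rho(x)\leq k$ and is zero otherwise. So only $\tau=\emptyset$ contributes to \eqref{eq:small}. For $\abs{\sig}=n$ put
\[ c_m(\sig)(k,l)=\begin{cases}\partial[\rho\sig]&\text{if }\rho\sig\subseteq(l,k],\\0&\text{otherwise.}\end{cases} \]
Then $c_m(\sig)\in p_\sig Y_m$ and $\norm{c_m(\sig)}\leq n$. Since $\rho$ induces a chain map and $\partial^2=0$, the family $c=(c_m)$ is a cocycle in $\mc K^n(Y)$.

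Suppose that $c=\delta b$ with $\norm{b}\leq C$. Fix a large $m$, to be specified below. We write $b$ for the component in $Y_m$, and identify $t_k$ with $k$. For each flag $\sig\subseteq(l,k]$ with $n$ elements,
\begin{equation}\label{eq:primitive}
\partial[\sig]=\sum_{i=1}^n(-1)^{i-1}\,b(\sig_i)(k,l).
\end{equation}
For each flag $\gamma$ with $n-1$ elements, define a positive measure $\lambda_\gamma$ on $\{1,\dots,m\}$ by
\[ \lambda_\gamma(\{u\})=\sum_{\omega\ni u}\max_{k,l}\abs{b(\gamma)(k,l)_\omega}. \]
Its total mass is at most $(n-1)C$.

\medskip\noindent{\bf Claim.} Let $s_0<u_1<s_1<\dots<u_n<s_n$ lie in $\{1,\dots,m\}$. Put $\sig=(u_1,\dots,u_n)$ and $J_i=(s_{i-1},s_i]$. Then $\lambda_{\sig_i}(J_i)\geq1/n$ for some $i$.

\medskip
To prove this, take $l=s_0$ and $k=s_n$, and let $\kappa:(l,k]\to\{1,\dots,n\}$ send $J_i$ to $i$. Since $\kappa$ induces a chain map, there is a linear functional $\theta$ on $\partial V_n(l,k]$ such that
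\[ \kappa_*\zeta=\theta(\zeta)\,\partial[1,\dots,n]. \]
Clearly $\theta(\partial[\sig])=1$. As $n\geq2$, each $i$ belongs to some face occurring in $\partial[1,\dots,n]$. Comparing coefficients of that face gives
\[ \abs{\theta(\zeta)}\leq\sum_{\omega\cap J_i\neq\emptyset}\abs{\zeta_\omega}. \]
In particular $\abs{\theta(b(\sig_i)(k,l))}\leq\lambda_{\sig_i}(J_i)$. Applying $\theta$ to \eqref{eq:primitive} now gives $1\leq\sum_i\lambda_{\sig_i}(J_i)$, which proves the claim.

Colour each $(2n+1)$-element subset of $\{1,\dots,m\}$ by the least $i$ that the claim provides. Choose an integer $R>n(n-1)C$. By Ramsey's theorem, if $m$ is large enough in terms of $n$ and $R$, there is a set of $2n-2+3R$ integers whose $(2n+1)$-element subsets all have the same colour $i$.

Use the first $2(i-1)$ and the last $2(n-i)$ of these integers as the entries other than $s_{i-1},u_i,s_i$. This fixes the flag $\sig_i$. The remaining $3R$ integers form $R$ consecutive triples, each of which can serve as $(s_{i-1},u_i,s_i)$. We obtain $R$ disjoint intervals, each of $\lambda_{\sig_i}$-measure at least $1/n$. So $R/n\leq(n-1)C$, a contradiction.
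\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dimension}(i)]
Let $X_m=\ell^\infty(\{0,\dots,m\})$, with the action $(x\xi)(l)=\varphi_l(x)\xi(l)$. Define a contractive bimodule map $Y_m\to\mc L(X_m,Y_m)$, $y\mapsto T_y$, by
\[ (T_y\xi)(k,l)=\xi(l)\,y(k,l). \]
It has a left inverse $T\mapsto y_T$, where $y_T(k,l)=(T\xi_l)(k,l)$ and $\xi_l$ is the $l$th unit vector. This left inverse is also a bimodule map. It is contractive, because $y_T$ is the average, over all signs $\epsilon\in\{\pm1\}^{m+1}$, of the functions
\[ (k,l)\mapsto\epsilon(l)\,(T\epsilon)(k,l), \]
each of which has norm at most $\norm{T}$.

Put $X=\bigoplus_mX_m$. Passing to block diagonal operators, we see that the bimodule $Y$ is a retract of $\mc L(X,Y)$. Hence $\Ext^n_A(X,Y)\neq0$ by Proposition~\ref{p:ramsey} and (H2). The left module $Y$ is the dual of $\bigoplus_mY_m'$, so $\wdg A\geq n$. Since $n$ was arbitrary, \eqref{eq:dims} completes the proof.
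\end{proof}

\section{Semilattices of finite height}\label{s:finite}
Now let $S$ have finite height $h$. The \dt{depth} of $e\in S$ is the height of $\{x:x\geq e\}$. Let $S_r$ be the set of elements of depth $r$, and put
\[ \Lm_r=\bigoplus_{e\in S_r}\Cplx_e,\qquad\Lm=\Lm_0\oplus\dots\oplus\Lm_h. \]
We shall identify $d(S)$ with $\pd\Lm$, and then compare $\pd\Lm$ with the dimensions of $A$.

If $U\subseteq S$ is upward closed, then $\ell^1(U)$ is an ideal of $A$. It has a finite \dt{depth filtration} by the complemented ideals spanned by the elements of depth at most $r$. For $x,e\in S$, either $x\leq e$ and $xe=e$, or else $xe$ has smaller depth than $e$. So the $r$th quotient of the filtration is $\bigoplus_{e\in U\cap S_r}\Cplx_e$ as a left module, and $\bigoplus_{e\in U\cap S_r}\Cplx_e\tp\Cplx_e$ as a bimodule.

\subsection*{Resolving the character modules}
For $e\in S$ put
\[ P^e_j=\bigoplus_\sig Ax_\sig\,[\sig], \]
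where $\sig$ runs over the flags with $j$ elements in $\{x:x>e\}$. Here $x_\sig$ is the greatest element of $\sig$, and $x_\emptyset=e$. We use the simplicial boundary and the augmentation $\varphi_e:Ae\to\Cplx_e$.

The complex $P^e_*$ has the $\ell^1$-basis $a[\sig]$, where $a\geq e$ and $\sig\subseteq(e,a]$. For fixed $a>e$ these vectors span a copy of the chain complex of $(e,a]$, which is contracted by \eqref{eq:cone}. For $a=e$ there is a single vector, which maps to $1\in\Cplx_e$. So $P^e_*\to\Cplx_e$ has a contraction of norm at most $1$. It follows that any $\ell^1$-sum of these complexes is a projective resolution of the corresponding sum of character modules. In particular $\pd\Lm\leq h$.

\begin{lemma}\label{l:test}
Let $X$ be $\Lm$ or one of the $\Lm_r$, and suppose that $k=\pd X\geq1$. Then $\Ext^k_A(X,\Lm\ptp\ell^1(I))\neq0$ for some set $I$.
\end{lemma}
\begin{proof}
Let $P_*\to X$ be the resolution just described, and use the notation of (H3). The cocycle $\partial:P_k\to Z_k$ is not a coboundary. Otherwise $Z_k$ would be a retract of $P_{k-1}$, and $Z_{k-1}\cong P_{k-1}/Z_k$ would be projective. Thus $\Ext^k_A(X,Z_k)\neq0$.

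Since $Z_k$ is projective, it is a retract of $P_k$, and hence of $A\ptp\ell^1(I)$ for some $I$. So $\Ext^k_A(X,A\ptp\ell^1(I))\neq0$. By the long exact sequences for the depth filtration of $A$, the same is true with $A\ptp\ell^1(I)$ replaced by some $\Lm_s\ptp\ell^1(I)$. This module is a retract of $\Lm\ptp\ell^1(I)$.
\end{proof}

\begin{lemma}\label{l:dS}
$d(S)=\pd\Lm$.
\end{lemma}
\begin{proof}
Let $Y=\bigoplus_\alpha\Cplx_{f_\alpha}$ be any sum of character modules. Then
\[ \Hom_A(Ax,Y)=xY=\ell^1(\{\alpha:f_\alpha\geq x\}). \]
So an element of $\Hom_A(P^e_k,Y)$ is a family of $k$-cochains $u_\alpha$ on those intervals $(e,f_\alpha]$ for which $f_\alpha\geq e$. Its norm is $\sup_\sig\sum_\alpha\abs{u_\alpha(\sig)}$, and the coboundary acts on each $u_\alpha$ separately. The groups $\Ext^*_A(\Lm,Y)$ are computed by the $\ell^\infty$-sum of these complexes over $e$. Hence $(U_k)$ implies that $\Ext^k_A(\Lm,Y)=0$.

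Conversely, suppose that $(U_k)$ fails, and choose a counterexample for each constant $C\in\Nat$. If $I$ is large enough, the sum of character modules belonging to each counterexample is a contractive retract of $\Lm\ptp\ell^1(I)$. Then (H5) shows that $\Ext^k_A(\Lm,\Lm\ptp\ell^1(I))\neq0$.

Thus $(U_k)$ holds for $k>\pd\Lm$. By Lemma~\ref{l:test} it fails for $k=\pd\Lm$, provided this number is positive.
\end{proof}

\begin{lemma}\label{l:upper}
Suppose that $\pd\Lm_s\leq k$ for all $s<r$. Let $W$ be an $\ell^1$-sum of ideals $\ell^1(U)$, where each $U$ is upward closed and consists of elements of depth less than $r$. Then $\pd_BW\leq2k$.
\end{lemma}
\begin{proof}
For $s<r$, the $s$th quotient in the depth filtration of $W$ is a sum of bimodules $\Cplx_e\tp\Cplx_e$ with $e\in S_s$, possibly with repetitions. It is therefore a retract of $(\Lm_s\ptp\Lm_s)\ptp\ell^1(I)$ for some $I$. By (H4) and (H5) it has projective dimension at most $2k$. The long exact sequences give the same bound for $W$.
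\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dimension}(ii)]
Write $d=d(S)=\pd\Lm$. Lemma~\ref{l:upper}, with $W=A$, gives $\db A\leq2d$. By \eqref{eq:dims} it remains to prove that $\wdg A\geq2d$ when $d\geq1$.

Let $r$ be least such that $\pd\Lm_r=d$. The module $\Lm\ptp\ell^1(I)$ in Lemma~\ref{l:test} is the dual of a $c_0$-sum $N$ of character modules. Thus $S$ acts contractively on $N$, and
\begin{equation}\label{eq:witness}
\Ext^d_A(\Lm_r,N')\neq0 .
\end{equation}
We claim that $\Ext^{2d}_A(N,N')\neq0$. Suppose not. Then $\Ext_B^{2d}(A,M)=0$, where $M=(N\ptp N)'$.

\medskip\noindent\emph{Step 1: passing from $A$ to the characters.}
Consider the bimodules
\[ W=\bigoplus_{e\in S_r}Ae,\qquad W_0=\bigoplus_{e\in S_r}\ell^1(\{x:x>e\}),\qquad W/W_0=\bigoplus_{e\in S_r}\Cplx_e\tp\Cplx_e. \]
Since $W$ is a retract of $A\ptp\ell^1(S_r)$, (H5) gives $\Ext^{2d}_B(W,M)=0$. By the choice of $r$ and Lemma~\ref{l:upper}, we have $\pd_BW_0\leq2d-2$, so $\Ext_B^{2d-1}(W_0,M)=0$. The long exact sequence now shows that
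\begin{equation}\label{eq:vanish}
\Ext_B^{2d}(W/W_0,M)=0 .
\end{equation}

Let $N^e_*$ be the complex with terms $N^e_j=\bigoplus_\sig x_\sig N\,[\sig]$, indexed as for $P^e_j$. Each $x_\sig$ acts as a contractive projection, so there are isometric identifications
\[ \Hom_A(P^e_*,N')=(N^e_*)',\qquad\Hom_B(P^e_*\ptp P^e_*,M)=(N^e_*\ptp N^e_*)', \]
where the tensor products denote total complexes. The complexes $P^e_*\ptp P^e_*$ have uniformly bounded contractions, and their $\ell^1$-sum over $e\in S_r$ is a projective resolution of $W/W_0$. By \eqref{eq:vanish} and (H5) there is therefore a constant $C>0$ with the following property:
\begin{itemize}
\item[$(*)$] for every $e\in S_r$, each $2d$-cocycle of norm at most $1$ on $N^e_*\ptp N^e_*$ has a primitive of norm at most $C$.
\end{itemize}

\medskip\noindent\emph{Step 2: an approximate cycle and its square.}
Fix $\varepsilon$ with $0<\varepsilon<1/(4C)$. By \eqref{eq:witness}, there exist $e\in S_r$ and a cocycle $c\in(N^e_d)'$ with $\norm{c}\leq1$ which has no primitive of norm at most $1/\varepsilon$. By the Hahn--Banach theorem there is $\zeta\in N^e_d$ with
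\[ \norm{\partial\zeta}<\varepsilon\abs{c(\zeta)}. \]
The distance from $\zeta$ to $\partial N^e_{d+1}$ is at least $\abs{c(\zeta)}>0$. Rescale $\zeta$ so that this distance is $1$, and then add a boundary so that $\norm{\zeta}\leq2$. We now have $\norm{\partial\zeta}<\varepsilon$. A second use of Hahn--Banach gives a cocycle $u\in(N^e_d)'$ with $\norm{u}=u(\zeta)=1$.

Extend $u\tp u$ by zero from $N^e_d\ptp N^e_d$ to the other summands of total degree $2d$. The result is a cocycle of norm $1$, so by $(*)$ it equals $v\circ\partial$ for some $v$ with $\norm{v}\leq C$. Then
\[ 1=(u\tp u)(\zeta\tp\zeta)=v\bigl(\partial\zeta\tp\zeta+(-1)^d\zeta\tp\partial\zeta\bigr)\leq4C\varepsilon<1. \]
This contradiction completes the proof.
\end{proof}

\section{Sharpness and an extension}\label{s:examples}

\subsection*{Semilattices of faces}
Let $\Delta$ be a family of finite sets which is closed under taking subsets, and whose largest members have $k\geq1$ elements. Put $S_\Delta=\Delta\cup\{z\}$. The product of two members of $\Delta$ is their union if this lies in $\Delta$, and all other products equal $z$. This makes $S_\Delta$ a unital semilattice of height $k+1$.

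Call $\Delta$ \dt{sparse} if there is an integer $C$ such that $\abs{\mc F}\leq C\abs{\mc F^-}$ for every finite family $\mc F$ of $k$-element members of $\Delta$. Here $\mc F^-$ is the family of $(k-1)$-element subsets of members of $\mc F$.

\begin{propn}\label{p:faces}
If $\Delta$ is sparse, then $d(S_\Delta)\leq k-1$. If not, then $d(S_\Delta)=k$, and there is a bimodule $M$ of width $k$ with $\HH^k(\A{S_\Delta},M)\neq0$.
\end{propn}

\begin{proof}
The module $\Cplx_z\cong Az$ is projective. For $G\in\Delta$ let $\hat G$ be the idempotent $G-z\in A$. These idempotents form a basis of $A(1-z)$ which is equivalent to the standard basis of $\ell^1(\Delta)$. Fix a total order on the vertices, and for $E\in\Delta$ put
\[ T^E_j=\bigoplus_{G\in\Delta,\ G\supseteq E,\ \abs{G\setminus E}=j}A\hat G\,[G], \]
with the simplicial boundary on $G\setminus E$. This complex has the basis $\hat H[G]$, where $E\subseteq G\subseteq H\in\Delta$. For fixed $H\neq E$ we get the augmented chain complex of the simplex $H\setminus E$, which is contracted by coning from a vertex. So $T^E_*$ is a projective resolution of $\Cplx_E$ of length at most $k-\abs{E}$, with a contraction bounded independently of $E$.

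By Lemma~\ref{l:dS}, we have $d(S_\Delta)\leq k$, with equality exactly when $\pd\Cplx_\emptyset=k$. This happens exactly when $\partial:T^\emptyset_k\to T^\emptyset_{k-1}$ has no left inverse as a module map.

Now $T^\emptyset_k\cong\bigoplus_{\abs{G}=k}\Cplx_G$. A module map $T^\emptyset_{k-1}\to T^\emptyset_k$ is therefore given by scalars $b(H,G)$, for $H\subset G$ with $\abs{H}=k-1$ and $\abs{G}=k$, such that $\sup_H\sum_G\abs{b(H,G)}<\infty$. It is a left inverse of $\partial$ if and only if
\[ \sum_{H\subset G}\pm\, b(H,G)=1\qquad\text{for every } G, \]
where the signs are those of $\partial$. If such scalars exist, then taking absolute values and summing over $G\in\mc F$ shows that $\Delta$ is sparse.

Conversely, let $\Delta$ be sparse with constant $C$. Apply the marriage theorem for families of finite sets \cite{Hall}, using $C$ copies of each $H$. It assigns to every $G$ one of its $(k-1)$-element subsets, in such a way that no $H$ is used more than $C$ times. Taking $b(H,G)=\pm1$ on the assigned pairs, and $0$ elsewhere, gives a left inverse.

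If $\Delta$ is not sparse, then the identity map of $T^\emptyset_k$ is a cocycle and is not a coboundary. So $\HH^k(A,M)\neq0$ for $M=\mc L(\Cplx_\emptyset,T^\emptyset_k)$. On $M$ every $q_x$ vanishes, as do $p_\emptyset$ and $p_z$, where $\emptyset$ now denotes the identity of $S_\Delta$. A flag of non-empty members of $\Delta$ has at most $k$ elements, so $w(M)\leq k$. The vanishing statement in Theorem~\ref{t:width} forces $w(M)=k$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{t:width} and \ref{t:dimension}]
For $h\geq2$, the inequality $d(S)\leq h-1$ follows from Corollary~\ref{c:height} and Theorem~\ref{t:dimension}(ii). For $h=1$ we have $\A{S}\cong\Cplx^2$, so $d(S)=0$.

Let $\Delta$ consist of all subsets of $\Nat$ with at most $k$ elements. The ratio $\binom mk/\binom m{k-1}$ is unbounded in $m$, so $\Delta$ is not sparse. Proposition~\ref{p:faces} now gives both sharpness statements.
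\end{proof}

\begin{eg}
Let $\Delta$ consist of the empty set and the vertices and edges of a graph with at least one edge. If the graph is finite, then $\db\A{S_\Delta}=0$. If it is infinite, then $\A{S_\Delta}$ is not amenable \cite{DN}, and there are two cases. The bidimension is $2$ if the finite subgraphs have bounded average degree, and is $4$ otherwise.
\end{eg}

\subsection*{Clifford semigroups}
A \dt{Clifford monoid} is a monoid $\mathbb G$ which is a disjoint union of groups $\Gamma_e$, indexed by their identity elements, and whose idempotents are central. The idempotents form a unital semilattice $S$, and $\Gamma_e\Gamma_f\subseteq\Gamma_{ef}$. For dual coefficients, Theorem~\ref{t:dimension} extends to the Clifford monoids whose simplicial triviality was proved in \cite{Ch10}.

\begin{coroll}
Let $\mathbb G$ be a Clifford monoid with semilattice of idempotents $S$, and suppose that every $\Gamma_e$ is amenable. Then $\wdg\ell^1(\mathbb G)$ and $\wdb\ell^1(\mathbb G)$ both equal $2d(S)$ if $S$ has finite height, and both are infinite otherwise.
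\end{coroll}

\begin{proof}
Put $\mc C=\ell^1(\mathbb G)$. The map sending $\Gamma_e$ to $e$ is a retraction of $\mathbb G$ onto $S$. Pulling modules back along it shows that $\wdg\mc C\geq\wdg A$. So it remains to prove that $\wdb\mc C\leq2d$ when $S$ has finite height, where $d=d(S)$.

Let $Q_e=\mc Ce/\ell^1(\bigcup_{a>e}\Gamma_a)$, a bimodule which we identify with $\ell^1(\Gamma_e)$, and put $Q=\bigoplus_eQ_e$. The complex $\mc C\ptp_AP^e_*$ has the basis $g[\sig]$, where $g\in\Gamma_a$, $a\geq e$ and $\sig\subseteq(e,a]$. The cone \eqref{eq:cone} again shows that it resolves $Q_e$.

Put $P_*=\bigoplus_eP^e_*$. By (H3), the inequality $\pd\Lm\leq d$ is equivalent to the existence of a module map $\eta:P_d\to P_{d+1}$ with $\partial\eta\partial=\partial$. This identity survives tensoring with $\mc C$. So $Q$ has projective dimension at most $d$ as a left $\mc C$-module, and likewise as a right module. By (H4), the retract $V=\bigoplus_eQ_e\ptp Q_e$ of $Q\ptp Q$ has projective dimension at most $2d$ as a bimodule.

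Since $\Gamma_e$ is amenable, $\ell^1(\Gamma_e)$ has a virtual diagonal of norm $1$. So the adjoint of the product map $Q_e\ptp Q_e\to Q_e$ has a contractive bimodule left inverse, and $Q'$ is a retract of $V'$. Now apply the symmetry of $\Ext$ in (H2), over $\mc C\ptp\mc C^{\rm op}$. For any bimodule $M$ it shows that $\Ext^n(Q,M')$ is a retract of $\Ext^n(V,M')$, which vanishes for $n>2d$. Finally, the quotients in the depth filtration of $\mc C$ are retracts of $Q$. Hence $\HH^n(\mc C,M')=0$ for $n>2d$.
\end{proof}

\section{Closing thoughts}
Theorem~\ref{t:dimension} reduces the dimensions of $\A{S}$ to a problem about scalar cochains on intervals. We have no formula for $d(S)$ that avoids cochains altogether. Proposition~\ref{p:faces} shows that such a formula would have to detect the density of graphs and hypergraphs.

It would be interesting to have an analogue of Theorem~\ref{t:width} for bands, to go with the simplicial triviality proved in \cite{CGW}. Our resolution does not apply there as it stands, since the idempotents $p_x$ and $q_y$ need no longer commute.

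\end{document}
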